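\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ob}{\overline{b}}
\newcommand{\oc}{\overline{c}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\muni}{\mu^{\mathsf{u}}}
\DeclareMathOperator{\MB}{MB}

\begin{document}
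\title{Exact Values and Complexity of\\ the Covering Radii of Constrained Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elimelech, Meyerovitch and Schwartz characterized the essential covering radius of a constrained system as an infimum over invariant measures, and derived from it a linear-programming upper bound. We solve this minimization problem for every constrained system, with no primitivity or irreducibility assumption. For an ergodic hidden Markov source, the linear program is exact on an explicit presentation of the source, and its value is rational whenever the transition probabilities are. The worst-case covering radius of any constrained system with respect to any other is also rational and computable, which extends a theorem of Meyerovitch and Young for primitive systems. Its defining limit always exists, with an error of $O(n^{-1/2})$, and this order is optimal.

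Finally, we prove that comparing either radius with a given rational number is PSPACE-complete. This holds already for binary primitive systems of finite type, with respect to the full shift and the uniform measure.
\end{abstract}

\section{Introduction}
\IEEEPARstart{M}{any} storage channels accept only words that obey a constraint, such as a bound on the lengths of runs. To correct errors on such channels, Elimelech, Meyerovitch and Schwartz~\cite{EMS} proposed quantized-constraint concatenation (QCC). A codeword of an error-correcting code is replaced by a nearest constrained word, and the decoder treats the changes as noise. When words from a system $Y$ are quantized to a system $X$, the worst-case fraction of changed symbols is the covering radius $R(X,Y)$. If we ignore words that are atypical for an ergodic measure $\mu$, it is the essential covering radius $R_0(X,Y,\mu)$.

The main theorem of~\cite{EMS} states that
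\begin{equation}\label{eq:EMS}
R_0(X,Y,\mu)=\inf_\nu \Pro_\nu[\bX_0\ne\bY_0],
\end{equation}
where $\nu$ ranges over the invariant measures on $X\times Y$ with $Y$-marginal $\mu$. This is an infinite-dimensional problem, and in~\cite{EMS} it serves as a source of upper bounds, one of them a linear program. It is also conjectured there that
\begin{equation}\label{eq:conj}
R(X,Y)=\sup_{\mu\text{ ergodic}}R_0(X,Y,\mu).
\end{equation}

Several special cases are understood. Meyerovitch and Young~\cite{MY26} asked whether the covering radius of a constrained system is always rational and computable, and proved that it is for primitive systems. In~\cite{MY25} they asked for an efficient algorithm for a class of games that includes this problem. Young~\cite{Young} proved~\eqref{eq:conj} when both systems have the periodic specification property, and gave an example showing that some hypothesis is needed. McGoff and Nobel~\cite{MN} proved a formula of the form~\eqref{eq:EMS}, with the infimum attained, for general dynamical systems. Exact average distortions have been computed from the finite set of normalized Viterbi metrics, for convolutional codes in~\cite{CFR,Best}, and for primitive graphs and memoryless sources by Kieffer and Liao~\cite{KL}.

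The closest work for reducible graphs concerns the edit distance. Benedikt, Puppis and Riveros~\cite{BPR} showed that the worst-case cost per symbol of editing one regular language into another is rational and computable, and placed the threshold problem between PSPACE and coNEXPTIME. They determinize each component separately and optimize over convex combinations of cycles. We use both their method and the Viterbi metrics. In the Hamming metric a path cannot change its phase by an insertion or a deletion, so the phases of periodic components must be followed as well.

Our contributions are as follows. In Section~\ref{sec:graph} we attach a finite weighted graph to an arbitrary pair of constrained systems. In Section~\ref{sec:R} we use it to prove that $R(X,Y)$ is always a limit, rational and computable, and we find the optimal order of the error term. In Section~\ref{sec:R0} we replace~\eqref{eq:EMS}, for every ergodic $\mu$, by a minimum of finitely many averages on this graph. We deduce that the linear program of~\cite{EMS} can be made exact for every ergodic hidden Markov source. We also evaluate the right-hand side of~\eqref{eq:conj}, and show that for primitive $X$ and a source supported on the whole full shift, a deterministic quantizer attains~\eqref{eq:EMS}. In Section~\ref{sec:PSPACE} we prove that both radii are PSPACE-complete to compare with a threshold. Thus, unless $\mathrm{P}=\mathrm{PSPACE}$, no bound computable in polynomial time is always exact.

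\section{Preliminaries}
We follow the notation of~\cite{EMS}. Words over the finite alphabet $\Sigma$ are overlined, bi-infinite sequences are bold, and $[n]=\{0,\dots,n-1\}$. An edge $e$ of a labeled directed graph has source $\sigma(e)$, target $\tau(e)$ and label $L(e)$. Paths may repeat edges. A \emph{constrained system} is the set of labels of the bi-infinite paths of a finite labeled graph. It is irreducible, or primitive, if it has a presentation with that property. A \emph{component} of a graph is a strongly connected component containing an edge.

Throughout, $X$ and $Y$ are non-empty constrained systems presented by $G$ and $H$, and $v$ is the number of vertices of $G$. We assume that every vertex of $G$ and $H$ has incoming and outgoing edges, and that parallel edges have distinct labels. Then the set $\sB_n(X)$ of words of length $n$ in $X$ is the set of labels of paths of length $n$ in $G$. Constants in $O(\cdot)$ depend only on $G$ and $H$.

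The \emph{cost} of a path against a word $\oy$ of the same length is the Hamming distance from its label to $\oy$. Let $D(\oy)$ be the least cost of a path in $G$, and let
\[
R_n=\max_{\oy\in\sB_n(Y)}D(\oy),\qquad R(X,Y)=\liminf_{n\to\infty}\frac{R_n}{n}.
\]
Since paths can be extended and truncated, $R_n\le R_{n+1}\le R_n+1$. For an ergodic measure $\mu$ on $Y$ and $0<\varepsilon<1$, let
\[
R_\varepsilon(X,Y,\mu)=\liminf_{n\to\infty}\frac1n\min\left\{r:\Pro_\mu[D(\bY_0^{n-1})\le r]\ge1-\varepsilon\right\},
\]
and let $R_0(X,Y,\mu)$ be its limit as $\varepsilon\to0$. The measures $\nu$ in~\eqref{eq:EMS} are called \emph{extensions} of $\mu$. The uniform Bernoulli measure is denoted by $\muni$.

A \emph{stationary Markov chain} on a graph is a probability vector $P$ on its edges that has the same incoming and outgoing mass $\pi_P(u)$ at each vertex $u$. Edges and vertices of mass zero are disregarded. The labels of a chain on $H$ induce a \emph{hidden Markov measure} $\mu$ on $Y$. If $\mu$ is ergodic, each irreducible part of $P$ induces $\mu$, so we always take $P$ irreducible. The linear program of~\cite{EMS} is
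\[
\MB(G,H,P)=\min_J\sum_{L(e)\ne L(f)}J(e,f),
\]
where $J$ ranges over the stationary Markov chains on the product graph $G\times H$ such that, for all edges $f$ of $H$ and vertices $s$ of $G$,
\begin{equation}\label{eq:LP}
\sum_eJ(e,f)=P(f),\qquad \sum_{\sigma(e)=s}J(e,f)=\pi_J(s,\sigma(f))\,\frac{P(f)}{\pi_P(\sigma(f))}.
\end{equation}
It is proved in~\cite{EMS} that every such $J$ induces an extension of $\mu$, so that $R_0(X,Y,\mu)\le\MB(G,H,P)$.

Finally, a component of $G$ of period $d$ splits into $d$ cyclic classes, which its paths visit in cyclic order. Put $N=v^2$. For $n\ge N$, each vertex of a component is joined, by a path of length exactly $n$, to every vertex of the class that comes $n$ steps later~\cite{Schwarz}.

\section{The Metric Graph of a Constrained System}\label{sec:graph}
Let $I$ be the set of cyclic classes of all the components of $G$. Let $\theta$ be the permutation of $I$ that takes each class to the next one, and let $p$ be its order. Then $|I|\le v$ and $p\le2^v$.

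\begin{definition}
A path of $G$, with a given starting time, \emph{follows the track} $i\in I$ if its vertex at each time $t$ lies in $\theta^ti$. We write $i\preceq j$ if, for some $t\le t'$, a path of length $t'-t$ leads from $\theta^ti$ to $\theta^{t'}j$.
\end{definition}

\begin{lemma}\label{lem:tracks}
\begin{enumerate}
\item Every path of $G$ has fewer than $v$ edges outside the components. Removing them leaves at most $v$ non-empty paths, which follow tracks $i_1\preceq i_2\preceq\cdots$.
\item There is a constant $N'$ such that, if $i\preceq j$ and $t'-t\ge N'$, every vertex of $\theta^ti$ is joined to every vertex of $\theta^{t'}j$ by a path of length $t'-t$. In particular, $\preceq$ is transitive.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
After using an edge outside the components, a path cannot return to an earlier vertex. This gives the first claim. For the second, a path witnessing $i\preceq j$ may be translated in time by any multiple of $p$. Let it start in $[t+N,t+N+p)$. If $N'$ is large enough, it ends by time $t'-N$. Both ends can then be joined to the prescribed vertices by the choice of $N$.
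\end{IEEEproof}

For a word $\oy$ and a vertex $s\in i\in I$, let $W_{\oy}(s)$ be the least cost against $\oy$ of a path that starts at $s$ and stays in its component. Define
\[
D_i(\oy)=\min_{s\in i}W_{\oy}(s),\qquad \phi_{\oy}(s)=W_{\oy}(s)-D_i(\oy).
\]
The cheapest path that starts at time $r$ and follows the track $i$ costs $D_{\theta^ri}(\oy)$. Let $\Phi$ be the set of all the vectors $\phi_{\oy}$, including the zero vector of the empty word.

\begin{lemma}\label{lem:metric}
The entries of $\phi_{\oy}$ lie in $\{0,\dots,N\}$. There are functions $F$ and $\kappa_i$ such that, for all $a\in\Sigma$,
\[
\phi_{a\oy}=F(a,\phi_{\oy}),\qquad D_i(a\oy)-D_{\theta i}(\oy)=\kappa_i(a,\phi_{\oy}).
\]
\end{lemma}
\begin{IEEEproof}
The first claim is trivial if $|\oy|\le N$. Otherwise, the first $N$ edges of a path attaining $D_i(\oy)$ may be replaced so that it starts at any given $s\in i$. For the second claim, define $F$ and $\kappa_i$ by
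\begin{equation}\label{eq:Bellman}
\kappa_i(a,\phi)+F(a,\phi)(s)=\min_{\sigma(e)=s,\ \tau(e)\in\theta i}\left(\mathbf 1_{L(e)\ne a}+\phi(\tau(e))\right),\qquad s\in i,
\end{equation}
together with $\min_{s\in i}F(a,\phi)(s)=0$. For $\phi=\phi_{\oy}$, the right-hand side is $W_{a\oy}(s)-D_{\theta i}(\oy)$.
\end{IEEEproof}

\begin{definition}
The graph $\tH$ has vertices $(u,r)$, where $u$ is a vertex of $H$ and $r\in\Z/p\Z$ is the \emph{clock}. Each edge $u\to u'$ of $H$ gives edges $(u,r)\to(u',r+1)$ with the same label. The \emph{metric graph} $\hH$ has vertices $(u,r,\phi)$ with $\phi\in\Phi$. Each edge $u\to u'$ labeled $a$ gives, for all $r$ and $\phi$, an edge
\[
f:\ (u,r,F(a,\phi))\longrightarrow(u',r+1,\phi)
\]
with label $a$ and weight vector $w(f)=(\kappa_{\theta^ri}(a,\phi))_{i\in I}$. The weight of a path is the sum of the weights of its edges.
\end{definition}

There are at most $2^v(v^2+1)^v$ vertices of $\hH$ above each vertex $u'$ of $H$. Each of them has exactly one incoming edge above each incoming edge of $u'$. Hence every finite path of $\tH$ lifts to $\hH$.

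\begin{lemma}\label{lem:key}
If a path $\gamma$ of $\hH$ starts with clock $r$ and has label $\oy$, then for all $i\in I$,
\[
D_{\theta^ri}(\oy)\le w_i(\gamma)\le D_{\theta^ri}(\oy)+N.
\]
\end{lemma}
\begin{IEEEproof}
Let the last vertex of $\gamma$ carry the vector $\phi_{\oz}$. By Lemma~\ref{lem:metric}, the weights telescope to $w_i(\gamma)=D_{\theta^ri}(\oy\,\oz)-D_{\theta^{r+|\oy|}i}(\oz)$. Splitting an optimal path for $\oy\,\oz$ gives the lower bound. For the upper bound, continue an optimal path for $\oy$ optimally along $\oz$, and use $\phi_{\oz}\le N$.
\end{IEEEproof}

\begin{example}\label{ex:RLL}
Our running example is the $(1,2)$-RLL system $X_{1,2}$, with $Y=[2]^\Z$ presented on one vertex. The graph $G$ has edges $0\to1$ and $1\to2$ labeled $0$, and edges $1\to0$ and $2\to0$ labeled $1$. There is one track. Writing $\phi$ as $\phi(0)\phi(1)\phi(2)$, equation~\eqref{eq:Bellman} gives
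\[
\begin{array}{c|ccccccc}
\phi&000&001&002&003&011&100&200\\ \hline
F(0,\phi)&001&011&011&011&000^*&002&003\\
F(1,\phi)&100&100&100&100&200&000^*&001^*
\end{array}
\]
The starred edges have weight $1$, and the others have weight $0$.
\end{example}

\section{The Covering Radius}\label{sec:R}
A \emph{chain of components} is a sequence $K_1,\dots,K_m$ of distinct components of $\tH$, each reachable from the previous one. A cycle of $H$, repeated $p$ times, lifts to a closed path of $\tH$. Therefore a path above one component of $H$ stays in one component of $\tH$, and $m$ is at most the number of components of $H$.

\begin{definition}
Let $\alpha$ be a probability vector on the simple cycles of $\hH$ lying above $K_1,\dots,K_m$. Put
\begin{equation}\label{eq:Lambda}
z^{(k)}=\sum_{\gamma\text{ above }K_k}\alpha_\gamma\frac{w(\gamma)}{|\gamma|},\qquad
\Lambda(K_1,\dots,K_m)=\max_\alpha\ \min_{i_1\preceq\dots\preceq i_m}\ \sum_{k=1}^mz^{(k)}_{i_k}.
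\end{equation}
Let $\Lambda$ be the maximum of these numbers over all chains of components.
\end{definition}

There are cycles above every $K_k$, since its arbitrarily long paths lift. Each maximum in~\eqref{eq:Lambda} is a linear program with rational coefficients, so $\Lambda$ is rational and computable.

\begin{lemma}\label{lem:loop}
Fix a chain of components, a vector $\alpha$ and an integer $\ell\ge1$. There are non-empty closed paths $\beta_k$ in $K_k$, starting with clock $0$ and of total length $\ell+O(1)$, such that $D_i(L(\beta_k))\ge\ell z^{(k)}_i-O(1)$ for all $i$ and $k$.
\end{lemma}
\begin{IEEEproof}
For each simple cycle $\gamma$ above $K_k$, traverse its projection $\lfloor\alpha_\gamma\ell/|\gamma|\rfloor$ times in a row. Join these stretches to one another, and to a vertex with clock $0$, by paths of bounded length in $K_k$. By Lemma~\ref{lem:key}, a path following the track $i$ costs at least $\lfloor\alpha_\gamma\ell/|\gamma|\rfloor w_i(\gamma)-N$ on the stretch of $\gamma$. Now sum over $\gamma$.
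\end{IEEEproof}

\begin{theorem}\label{th:R}
For all constrained systems $X$ and $Y$,
\[
\Lambda n-O(\sqrt n)\le R_n\le\Lambda n+O(1).
\]
In particular, $R(X,Y)=\lim_nR_n/n=\Lambda$ is rational and computable.
\end{theorem}
\begin{IEEEproof}
Let $n$ be large, and take a path of $\hH$ that starts with clock $0$ and is labeled by a given $\oy\in\sB_n(Y)$. Apart from $O(1)$ edges, it consists of segments lying above a chain of components $K_1,\dots,K_m$. Decompose each segment into simple cycles and a simple path. Let $n'\le n$ be the total length of the cycles, and let $\alpha_\gamma$ be the fraction of it taken by copies of $\gamma$. The $k$th segment has weight $n'z^{(k)}+O(1)$.

Choose $i_1\preceq\dots\preceq i_m$ with $\sum_kz^{(k)}_{i_k}\le\Lambda$. By Lemma~\ref{lem:key}, some path of $G$ follows $i_k$ during the $k$th segment at cost at most $n'z^{(k)}_{i_k}+O(1)$. Discard those of these paths whose length is at most $N'$, and delete the first $N'$ edges of the others. Join what remains by Lemma~\ref{lem:tracks}, and extend it at both ends to length $n$. Only $O(1)$ positions are affected, so $D(\oy)\le\Lambda n+O(1)$.

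For the lower bound, take a chain of components and a vector $\alpha$ attaining $\Lambda$, and apply Lemma~\ref{lem:loop} with $\ell=\lceil\sqrt n\rceil\ge v$. Traverse $\beta_1$ exactly $\ell$ times, then $\beta_2$ exactly $\ell$ times, and so on, with connecting paths of bounded length in $\tH$. The label $\oy$ has length $n+O(\sqrt n)$, and every copy of a $\beta_k$ starts at a time divisible by $p$.

Consider any path of $G$ of this length. By Lemma~\ref{lem:tracks}, it follows a single track during each copy, with fewer than $v$ exceptions. Among the tracks so followed during copies of $\beta_k$, let $i_k$ minimize $z_i^{(k)}$. Then $i_1\preceq\dots\preceq i_m$, and the cost against $\oy$ is at least
\[
\sum_{k=1}^m(\ell-v)\left(\ell z^{(k)}_{i_k}-O(1)\right)\ge\Lambda\ell^2-O(\ell).
\]
The bound follows because $|R_{n+1}-R_n|\le1$.
\end{IEEEproof}

When $G$ is primitive there is one track, and $\Lambda$ is the largest mean weight of a cycle of $\hH$. In Example~\ref{ex:RLL}, no two edges of weight $1$ are consecutive, and one of them lies on a cycle of length $2$. Hence $R(X_{1,2},[2]^\Z)=\frac12$.

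When both systems are primitive, $R_n-\Lambda n$ is eventually periodic~\cite{MY26}. In general, the error term of Theorem~\ref{th:R} cannot be improved, even if $Y$ is the full shift.

\begin{prop}\label{prop:sqrt}
There is a binary constrained system $X$ for which, with $Y=[2]^\Z$, we have $R_n=\frac n3-\Theta(\sqrt n)$.
\end{prop}
\begin{IEEEproof}
Let $X'$ be presented on $\{0,1,2\}$, with edges $j\to\min(j+1,2)$ labeled $1$, and edges $j\to j-1$ labeled $0$ for $j\ge1$. Let $X''$ consist of the sequences with at most one run of ones. Take $X=X'\cup X''$.

Suppose that $\oy\in[2]^n$ has $k$ ones, $b$ occurrences of $01$, and a longest run of ones of length $\ell$. Keeping only this run gives $D(\oy)\le k-\ell$. Alternatively, start at the vertex $2$ and copy $\oy$, writing $1$ in place of $0$ whenever the current vertex is $0$. Say this makes $h$ changes. After each zero of $\oy$ the vertex is at most $1$, so the path has at least $h+b$ upward steps. It has $n-k-h$ downward steps and starts at the top, whence $2D(\oy)\le2h\le n-k-b$. Adding the two bounds,
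\begin{equation}\label{eq:third}
3D(\oy)\le n-\ell-b.
\end{equation}
Since $D(\oy)\le k\le\ell(b+1)$, it follows that $3R_n+2\sqrt{R_n}\le n+1$.

Now let $\oy=(0^{2m}1^m)^m$. In a word of $X'$ the zeros outnumber the ones by at most $2$, so each run $0^{2m}$ requires at least $m-1$ changes. In a subword of $\oy$ the ones outnumber the zeros by at most $m$, so reaching $X''$ requires at least $m^2-m$ changes. Thus $R_{3m^2}\ge m^2-m$, which gives $R_n\ge n/3-O(\sqrt n)$ and completes the proof.
\end{IEEEproof}

\section{The Essential Covering Radius}\label{sec:R0}
By compactness, the labeling maps the bi-infinite paths of $\hH$ onto $Y$. As with any factor map of compact systems, every ergodic measure $\mu$ on $Y$ is the image of an ergodic measure $\hat\mu$ on these paths. We call $\hat\mu$ a \emph{lift} of $\mu$. The next theorem evaluates~\eqref{eq:EMS} from the edge probabilities of any one lift.

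\begin{theorem}\label{th:R0}
Let $X,Y$ be constrained systems, let $\mu$ be an ergodic measure on $Y$, and let $\hP(f)$ be the probability of the edge $f$ under a lift of $\mu$. For every $0<\varepsilon<1$,
\begin{equation}\label{eq:R0}
R_0(X,Y,\mu)=R_\varepsilon(X,Y,\mu)=\min_{i\in I}\sum_f\hP(f)w_i(f),
\end{equation}
and $D(\bY_0^{n-1})/n$ converges almost surely to this number.
\end{theorem}
\begin{IEEEproof}
Put $z=\sum_f\hP(f)w(f)$. By the ergodic theorem, almost every path $(f_t)$ satisfies
\[
\sum_{t=a}^{b-1}w(f_t)=(b-a)z+o(n)\qquad\text{uniformly in }0\le a\le b\le n.
\]
Fix such a path, with label $\by$, and measure time by its clock. By Lemma~\ref{lem:key}, the cheapest path following the track $i$ against $\by_a^{b-1}$ costs $(b-a)z_i+o(n)$. Using a single track gives $D(\by_0^{n-1})\le n\min_iz_i+o(n)$. Splitting an arbitrary path as in Lemma~\ref{lem:tracks} gives the reverse inequality. Hence $D(\bY_0^{n-1})/n\to\min_iz_i$ almost surely, and its quantiles have the same limit.
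\end{IEEEproof}

We can now compute both sides of~\eqref{eq:conj}.

\begin{corollary}\label{cor:conj}
For all constrained systems, $\sup_\mu R_0(X,Y,\mu)=\max_K\Lambda(K)$, where $K$ ranges over the components of $\tH$. Thus it is decidable whether~\eqref{eq:conj} holds. It holds whenever $Y$ is irreducible, and whenever $X$ is primitive.
\end{corollary}
\begin{IEEEproof}
The edge probabilities of a lift form a circulation, which by ergodicity lies above a single component $K$. They are therefore a convex combination of uniform distributions on simple cycles above $K$, and~\eqref{eq:R0} is at most $\Lambda(K)$.

Conversely, apply Lemma~\ref{lem:loop} to a vector attaining $\Lambda(K)$, and let $\ou$ be the label of the resulting closed path. By Lemma~\ref{lem:tracks}, $D(\ou^{\,n})\ge(n-v)(\ell\Lambda(K)-O(1))$ for $n\ge v$. The periodic measure defined by $\ou$ thus has $R_0\ge\Lambda(K)-O(1/\ell)$.

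If $H$ is irreducible, all chains of components have length one. If $G$ is primitive, there is one track, and the maximum in~\eqref{eq:Lambda} is attained on a single cycle.
\end{IEEEproof}

\begin{remark}
In symbolic form, Young's counterexample~\cite{Young} takes $X$ to be the binary repetition shift and $Y$ the non-decreasing binary sequences. The two sides of~\eqref{eq:conj} are then $\frac12$ and $0$. Young also asked when an ergodic maximizing measure exists, and knew of no example without one. Proposition~\ref{prop:sqrt} provides such an example. By~\eqref{eq:third}, $R_0\le(1-\mu([01]))/3$, and if $\mu([01])=0$ then $\mu$ is carried by constant sequences and $R_0=0$. So the supremum $\frac13$ is not attained.
\end{remark}

\subsection{Markov Chains}
Condition~\eqref{eq:LP} forbids the quantizer to look ahead in the chain that generates the source, and this is why the bound may be strict. A vertex of $\hH$ already records all that the quantizer needs to know about the future.

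\begin{theorem}\label{th:Markov}
Let $X,Y$ be constrained systems, and let $\mu$ be induced by an irreducible chain $P$ on $H$. There is an explicit irreducible chain $\hP$ on $\hH$ that induces $\mu$ and satisfies
\[
R_0(X,Y,\mu)=\MB(G,\hH,\hP)=\min_{i\in I}\sum_f\hP(f)w_i(f).
\]
The infimum in~\eqref{eq:EMS} is attained by a hidden Markov measure, and it is rational if $P$ is rational.
\end{theorem}
\begin{IEEEproof}
Write $f_H$ for the edge of $H$ below $f$. Consider the walk on $\hH$, above the support of $P$, that moves backwards along an incoming edge $f$ with probability $P(f_H)/\pi_P(\tau(f_H))$. These probabilities sum to one, because incoming edges lift uniquely. Let $\hat\pi$ be the stationary distribution of any recurrent class, and set
\begin{equation}\label{eq:hatP}
\hP(f)=\hat\pi(\tau(f))\,\frac{P(f_H)}{\pi_P(\tau(f_H))}.
\end{equation}
This is an irreducible stationary chain, and it is rational if $P$ is. Read backwards, its projection to $H$ is stationary and has the transition probabilities of the time reversal of $P$. Since $P$ is irreducible, the projection is the process defined by $P$. Thus $\hP$ defines a lift of $\mu$, and~\eqref{eq:R0} applies.

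Let $i$ attain the minimum. We define a Markov chain on the pairs $(s,(u,r,\phi))$ with $\hat\pi(u,r,\phi)>0$ and $s\in\theta^ri$. First draw an outgoing edge $f$ of $(u,r,\phi)$ with the transition probabilities of $\hP$. Say it has label $a$ and target $(u',r+1,\phi')$. Then leave $s$ by a fixed edge $e$ that attains the minimum in~\eqref{eq:Bellman} for the class $\theta^ri$ and the pair $(a,\phi')$. Since $\phi=F(a,\phi')$,
\[
\mathbf 1_{L(e)\ne a}=w_i(f)+\phi(s)-\phi'(\tau(e)).
\]
Let $J$ be the distribution of $(e,f)$ under a stationary distribution of this chain. Its marginal is $\hP$ by irreducibility, and it satisfies the second condition of~\eqref{eq:LP} by construction. By stationarity, the last two terms above cancel in expectation. Hence $J$ has value $\sum_f\hP(f)w_i(f)=R_0(X,Y,\mu)$. As $R_0\le\MB$, both $J$ and the extension it induces are optimal.
\end{IEEEproof}

\begin{example}\label{ex:1978}
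For $X_{1,2}$ and $\muni$, the table in Example~\ref{ex:RLL} gives $\hat\pi=\frac1{78}(16,11,10,3,12,20,6)$. Therefore
\[
R_0(X_{1,2},[2]^\Z,\muni)=\frac12\cdot\frac{12+20+6}{78}=\frac{19}{78}.
\]
For comparison, consider the linear program for the one-vertex presentation of $\muni$. The vertices $0$ and $2$ have one outgoing edge each, and so incur an error with probability $\frac12$. If the vertex $1$ emits $0$ with probability $q$, the best value is $(\frac12+|q-\frac12|+\frac q2)/(2+q)$. Its minimum is $\frac3{10}$.
\end{example}

\subsection{Stationary Coding Functions}
A \emph{stationary coding function} is a measurable map $g$ to $X$, defined $\mu$-almost everywhere, that commutes with the shift. For primitive $X$ and aperiodic $\mu$, such functions approach the infimum in~\eqref{eq:EMS} by~\cite{EMS}. We show that they attain it under a support condition. The proof constructs a barrier, in the sense used for Viterbi alignments~\cite{LK}.

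\begin{theorem}\label{th:coding}
Let $X$ be primitive, and let $\mu$ be an ergodic measure whose support contains $X$. There is a stationary coding function $g$ with $\Pro_\mu[g(\bY)_0\ne\bY_0]=R_0(X,Y,\mu)$, each of whose output symbols is almost surely determined by a finite window of the input.
\end{theorem}
\begin{IEEEproof}
Take $G$ to be the minimal right-resolving presentation of $X$. It is primitive and has a synchronizing word~\cite{LM}. Hence there are a vertex $s$ and a non-empty word $\ou$, labeling a closed path at $s$, such that all paths labeled $\ou$ end at $s$. Call $\ou^{\,4N+2}$ the \emph{marker}.

Consider a path that is cheapest against the marker among the paths with the same endpoints. It costs at most $2N$, since we may reroute the first and last $N$ edges of the closed path. It therefore matches a whole copy of $\ou$ in each half of the marker, and is at $s$ at the end of both copies. Between these two times a path of cost zero is available, so our path has cost zero there too. Consequently it is at $s$ at the midpoint of the marker.

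Almost surely, markers occur with positive frequency in both directions. A path attaining $D(\by_a^b)$ is at $s$ at the midpoints of all markers inside $\by_a^b$. Between consecutive midpoints, it is a cheapest path from $s$ to $s$. Define $g(\by)$ between consecutive midpoints as the label of the lexicographically first such path. Then $g(\by)\in X$, and $g$ commutes with the shift. Only $o(n)$ positions of $\by_0^{n-1}$ precede its first midpoint or follow its last one. So $g$ makes at most $D(\by_0^{n-1})+o(n)$ changes in this word. The ergodic theorem, Theorem~\ref{th:R0} and~\eqref{eq:EMS} complete the proof.
\end{IEEEproof}

\begin{remark}
The support condition cannot be dropped. Let $\mu=\muni$ on $[2]^\Z$, and let $X\subseteq[3]^\Z$ consist of the concatenations of $02$, $12$, $022$ and $122$. Then $R_0=\frac12$, and an optimal extension writes $2$ in exactly every second position. A coding function doing so would give a set of measure $\frac12$ invariant under the square of the shift, which is ergodic. Nor can we ask for a sliding-block code on all of $Y$. There is none from $[2]^\Z$ to $X_{1,2}$, since $X_{1,2}$ contains no constant sequence.
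\end{remark}

\section{The Complexity of the Covering Radii}\label{sec:PSPACE}
The metric graph may have exponential size. We now determine how hard the two radii are to compute. Rational numbers are written in binary.

\begin{theorem}\label{th:PSPACE}
The following problems are PSPACE-complete.
\begin{enumerate}
\item Given $G$, $H$ and a rational $\rho$, decide whether $R(X,Y)>\rho$.
\item Given also an irreducible rational chain $P$ on $H$ inducing $\mu$, decide whether $R_0(X,Y,\mu)>\rho$.
\end{enumerate}
Both remain PSPACE-complete when $Y=[2]^\Z$, $\mu=\muni$, and $X$ is a primitive system of finite type, given either by a list of forbidden words or by a right-resolving primitive graph.
\end{theorem}

We first prove membership, and then give two reductions based on a common family of words. In both, a forbidden word forces the quantizer to change one symbol, and the position it chooses records a nondeterministic step of an automaton.

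\subsection{Polynomial Space}
Vertices of $\hH$ have names of polynomial length, and~\eqref{eq:Bellman} is evaluated in polynomial time. Membership in $\Phi$, the relation $\preceq$, and the components of $\tH$ and $\hH$ are determined by reachability in graphs of at most exponential size. They are thus computable in polynomial space, by Savitch's theorem $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Savitch}.

By Carath\'eodory's theorem, the maximum in~\eqref{eq:Lambda} is attained with at most $v+1$ cycles above each $K_k$. Guess a chain of components, by one vertex of each. Guess the cycles edge by edge, retaining only their lengths and weights, with lengths at most the number of vertices of $\hH$. Closed paths that are not simple do no harm, as they decompose into simple cycles. The resulting linear program has polynomially many variables and coefficients of polynomial length. By Cramer's rule it has an optimal solution of polynomial length. Guess this solution, and test the sequences $i_1\preceq\dots\preceq i_m$ one at a time. Savitch's theorem now places the first problem in PSPACE.

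For the second problem, use in~\eqref{eq:hatP} the class of the lexicographically first recurrent vertex. The vector $\hat\pi$ solves a non-singular linear system of at most exponential order. After clearing denominators, its entries are integers of polynomial length, computable in polynomial space. Comparing~\eqref{eq:R0} with $\rho$ then requires only determinants and integer arithmetic. These take space polylogarithmic in the size of the system~\cite{Berkowitz,Borodin}, whose entries we recompute when needed. So the second problem is in PSPACE as well.

\subsection{Self-Synchronizing Blocks}
For $k\ge40$, consider the following words of length $B=2k+36$:
\[
\oc_0=0^k(111000)^21^{k+24},\qquad \oc_1=0^k(111000)^61^k.
\]
For $j\in[B]$, let $\oc_{a,j}$ be $\oc_a$ with position $j$ flipped. Positions $3,\dots,B-4$ are called \emph{inner}. A \emph{block} of a sequence is an occurrence of some $\oc_a$ or $\oc_{a,j}$. In the first case the block is \emph{exact}.

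\begin{lemma}\label{lem:sync}
If copies of $\oc_a$ and $\oc_b$ are placed so as to overlap in $\ell$ positions, they disagree in at least $\min(\ell,4)$ of them, unless $\ell=B$ and $a=b$. Consequently, in any sequence:
\begin{enumerate}
\item Distinct exact blocks are disjoint.
\item If a block shares at least four positions with an occurrence of a word within distance $2$ of $\oc_a$, then it coincides with this occurrence and is within distance $1$ of $\oc_a$. This applies whenever the block contains an inner position of the occurrence.
\item A block meeting a concatenation of three blocks is one of the three, or meets only the first three or only the last three positions.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\oc_b$ start $t=B-\ell$ positions after $\oc_a$. If $t\ge k$, the last $k$ ones of $\oc_a$ and the first $k$ zeros of $\oc_b$ share at least $\min(\ell,k-36)$ positions. If $t<k$, the overlap contains all the transitions between runs in both words. There are $5$ transitions in $\oc_0$ and $13$ in $\oc_1$, and one flip changes their number by at most $2$. This settles the case $a\ne b$. If $a=b$, the Hamming weights of the overlapping parts differ by $t$, which settles $t\ge4$. If $1\le t\le3$, the last symbol before each transition differs from the symbol $t$ places later.

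The first two consequences are immediate. For the third, any other block shares at most three positions with each of the three blocks. Since $B>6$, it cannot meet two of them.
\end{IEEEproof}

\begin{lemma}\label{lem:prim}
Let $X$ be defined by a finite list of forbidden words, each a concatenation of blocks. A right-resolving primitive presentation of $X$ can be computed in polynomial time.
\end{lemma}
\begin{IEEEproof}
A forbidden word has at least five transitions, does not end in $00$, and does not begin with $11$. Any left half of a point of $X$ can be extended, without creating a forbidden word, so as to end in $0$. Indeed, we may follow the point to its next zero or, if there is none, append a long run of ones and then a zero. Symmetrically, any right half can be extended so as to begin with $1$. Joining the two by $0^m1^m$, with $m$ large, creates no forbidden word. Hence $X$ is irreducible, and it contains the zero sequence.

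Take the standard deterministic graph that remembers the longest suffix of its input that is a proper prefix of a forbidden word~\cite{CMR}. All sufficiently long runs of zeros lead to one vertex, which carries a loop. By irreducibility, every word of $X$ appears on a closed path at this vertex. Its component is the required presentation.
\end{IEEEproof}

In both reductions, we identify a finite word $\oy$ with the sequence $\cdots111\,\oy\,000\cdots$ when constructing a point of $X$ close to it.

\subsection{Hardness of the Covering Radius}
It is PSPACE-complete to decide whether every binary word labels a path of a given binary labeled graph $G_0$~\cite{KRS}. Let $k$ be $40$ plus the number of edges of $G_0$. Assign distinct inner positions $j(e)$ to the edges, and write $\langle e\rangle=\oc_{L(e),j(e)}$. Define $X$ by forbidding $\oc_0$, $\oc_1$, and every concatenation $\ob_1\ob_2\ob_3\ob_4$ of non-exact blocks in which $\ob_2\ob_3$ is not of the form $\langle e\rangle\langle e'\rangle$ with $\tau(e)=\sigma(e')$. The list has at most $2+(2B)^4$ words.

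\begin{prop}\label{prop:hardR}
We have $R(X,[2]^\Z)>1/B$ if and only if some binary word labels no path of $G_0$.
\end{prop}
\begin{IEEEproof}
Suppose that $a_1\cdots a_m$ labels no path, where we may assume $m\ge2$. Let $\oy=\oc_0\oc_{a_1}\cdots\oc_{a_m}\oc_0$. Each of these $m+2$ blocks must be changed. With only one change in each, the middle $m$ blocks would describe a path labeled $a_1\cdots a_m$. So $D(\oy)\ge m+3$, and repeating $\oy$ gives $R\ge\frac{m+3}{(m+2)B}$.

Suppose now that every word labels a path, and let $\oy\in[2]^n$. Call a block of $\oy$ \emph{active} if it is exact, or if it is immediately preceded and followed by blocks. By parts 1 and 3 of Lemma~\ref{lem:sync}, the active blocks are pairwise disjoint. List the exact blocks from left to right as $\oc_{a_1},\dots,\oc_{a_m}$, choose a path $e_1\cdots e_m$ labeled $a_1\cdots a_m$, and turn the $t$th of them into $\langle e_t\rangle$. In every other active block, flip an inner position so as to increase its distance from its word $\oc_a$ to $2$. Call the result $\bx$.

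By part 2 of the lemma, a block of $\bx$ containing a flipped position is one of the $\langle e_t\rangle$. Every other block of $\bx$ is an inactive block of $\oy$. Hence $\bx$ has no exact block. If four blocks of $\bx$ are adjacent, the middle two occupy the places of active blocks of $\oy$, so they are $\langle e_t\rangle\langle e_{t+1}\rangle$ for some $t$. Thus $\bx\in X$, and $D(\oy)\le n/B+2$.
\end{IEEEproof}

\subsection{Hardness of the Essential Covering Radius}
A word that witnesses the answer may have doubly exponentially small probability, so here we must evaluate the contribution of all other words exactly. It is PSPACE-complete to decide whether given complete deterministic automata over $[2]$ accept a common non-empty word~\cite{Kozen}. Let $\mathcal L$ be the set of such words. Let $S$ be the disjoint union of the state sets, with transition function $\delta$ and initial states $q_1,\dots,q_m$.

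Put $k=40+|S|$, and fix a surjection $\psi:[B]\to S\cup\{\bot\}$. Assign to the four \emph{letters} $0,1,\vdash,\dashv$ the positions $j(a)=3,4,5,6$, respectively. A \emph{cell} with letter $a$ is a word
\[
\oc_1\,\ob\,\oc_{1,j(a)},
\]
where either $\ob=\oc_0$, and the cell is \emph{blank}, or $\ob=\oc_{0,j}$, and the cell has \emph{state} $\psi(j)$. Define $X$ by forbidding $\oc_0$, and by forbidding a cell with state $s$ and letter $a$ to be immediately followed by a cell with state $s'$ and letter $a'$ in these cases:
\begin{enumerate}
\item $a={\vdash}$, $a'\in[2]$, and $s'\ne\delta(q_i,a')$ for all $i$;
\item $a,a'\in[2]$, $s\in S$, and $s'\ne\delta(s,a')$;
\item $a\in[2]$, $a'={\dashv}$, and $s$ is accepting.
\end{enumerate}

A blank cell with letter in $[2]$ is \emph{free}, and every other cell is an \emph{anchor}. A \emph{link} is a concatenation of an anchor, zero or more free cells, and an anchor. It is \emph{bad} if every assignment of states to its blank cells produces a forbidden pair. Two links in a word are \emph{consecutive} if the last anchor of one is the first anchor of the other.

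\begin{lemma}\label{lem:links}
If $\oy$ contains $h$ occurrences of $\oc_0$, and its maximal runs of consecutive bad links have lengths $r_1,r_2,\dots$, then $D(\oy)=h+\sum_t\lceil r_t/2\rceil$.
\end{lemma}
\begin{IEEEproof}
Cells and exact blocks begin with $000$ and end with $111$, so padding $\oy$ creates none. By part 3 of Lemma~\ref{lem:sync}, an exact block that meets a cell is one of its three blocks. Hence distinct cells are disjoint, and an occurrence of $\oc_0$ meets a cell only as its middle block.

Each occurrence of $\oc_0$ must be changed. A cell that receives no further change keeps its letter, and either keeps its state or, if blank, acquires one. So every bad link contains a cell with a further change. A cell lies in at most two links, and these are consecutive. This proves the lower bound.

For the upper bound, choose $\sum_t\lceil r_t/2\rceil$ anchors meeting all bad links, and \emph{disable} each by flipping position $7$ of its first block. Give blank anchors arbitrary states, which the rules ignore. Next consider a maximal run of adjacent free cells. If it does not immediately follow an enabled anchor, give its cells the state $\bot$. If it follows one but is not immediately followed by one, choose its states from left to right so as to respect rules 1 and 2. Otherwise it lies in a link that is not bad, and we use an assignment witnessing this. Two adjacent enabled anchors also form a link that is not bad. Each assignment of a state takes one flip. Finally, flip position $3$ in every $\oc_0$ outside the cells. Call the result $\bx$.

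By parts 2 and 3 of Lemma~\ref{lem:sync}, a block of $\bx$ containing a flipped position is the altered block itself. It equals $\oc_{1,7}$, or it is some $\oc_{0,j}$ obtained from $\oc_0$. Thus $\bx$ contains no $\oc_0$. Moreover, the first and last blocks of any cell of $\bx$ are unaltered, so this cell comes from a cell of $\oy$ that was not disabled. By the choice of states, $\bx\in X$.
\end{IEEEproof}

\begin{prop}\label{prop:hardR0}
Let $\eta=2^{-3B}$. There is a rational $\rho$, computable in polynomial time, such that
\[
R_0(X,[2]^\Z,\muni)=\rho+(B+1)^2\sum_{\ou\in\mathcal L}\eta^{|\ou|+2}.
\]
In particular, $R_0(X,[2]^\Z,\muni)>\rho$ if and only if $\mathcal L\ne\emptyset$.
\end{prop}
\begin{IEEEproof}
Consider a link from the anchor $x$ to the anchor $x'$ whose free cells spell $\ou$. There are four cases.
\begin{itemize}
\item If $x$ has letter $\dashv$, or has a binary letter and state $\bot$, or if $x'$ has letter $\vdash$, the link is not bad.
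\item If $x$ has a binary letter and state $s\in S$, all the states are forced. Badness depends only on $x'$ and $\delta(s,\ou)$.
\item If $x$ has letter $\vdash$, and $x'$ has a binary letter $a'$ and state $s'$, the link is bad unless $s'=\delta(q_i,\ou a')$ for some $i$. Only the automaton containing $s'$, if there is one, is involved.
\item If $x$ has letter $\vdash$ and $x'$ has letter $\dashv$, the link is bad exactly when $\ou\in\mathcal L$.
\end{itemize}
By the first case, a bad link of the last kind is consecutive to no other bad link. There are $B+1$ cells with each letter, and each has probability $\eta$. So these links have total frequency $(B+1)^2\sum_{\ou\in\mathcal L}\eta^{|\ou|+2}$.

Define a matrix $A$, indexed by the anchors, as follows. In the last case put $A_{x,x'}=0$. Otherwise let $A_{x,x'}$ be the sum of $\eta^{|\ou|+1}$ over the words $\ou$ for which the link is bad. This set of words is recognized by a deterministic automaton with at most $|S|$ states, so $A_{x,x'}$ is found in polynomial time by solving a linear system. The row sums of $A$ are at most $4(B+1)\eta/(1-2\eta)<1$.

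The probability that $j$ consecutive bad links, none of the last kind, begin at a given position is $\eta\mathbf 1^{\mathsf T}A^j\mathbf 1$. A run of length $r$ contains $r-j+1$ runs of length $j$, and $\lceil r/2\rceil=\sum_{j=1}^r(-1)^{j-1}(r-j+1)$. By Theorem~\ref{th:R0}, $R_0$ is the limit of the expectation of $D(\bY_0^{n-1})/n$. Lemma~\ref{lem:links} and dominated convergence give the claim with
\[
\rho=2^{-B}+\eta\sum_{j\ge1}(-1)^{j-1}\mathbf 1^{\mathsf T}A^j\mathbf 1=2^{-B}+\eta\,\mathbf 1^{\mathsf T}A(\mathrm{Id}+A)^{-1}\mathbf 1.
\]
\end{IEEEproof}

Both lists of forbidden words are constructed in polynomial time. Propositions~\ref{prop:hardR} and~\ref{prop:hardR0}, together with Lemma~\ref{lem:prim}, complete the proof of Theorem~\ref{th:PSPACE}.

\section{Conclusion}
Both covering radii of an arbitrary constrained system can be read from one finite weighted graph. The worst-case radius is determined by its cycles, and the essential radius by the edge probabilities of any lift of the source. For rational hidden Markov sources both numbers are rational, and comparing them with a threshold is PSPACE-complete.

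Exact values can decide whether QCC is applicable. As explained in~\cite{EMS}, binary QCC corrects $(\frac14-R_0-\delta)n$ channel errors at a positive rate, for every sufficiently small $\delta>0$, provided that $R_0<\frac14$. For the $(1,2)$-RLL system, the covering radius $\frac12$ and the one-vertex linear-programming bound $\frac3{10}$ both exceed $\frac14$. The exact value $\frac{19}{78}$ of Example~\ref{ex:1978} shows that QCC corrects $(\frac1{156}-\delta)n$ errors in this system.

\end{document}
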